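# The Sum Degrees of Freedom of Overloaded MISO Broadcast Channels with Partial CSI Feedback: Exact for $K\le 2M$ and Within $1/4$ for All $K$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-user precoding relies on channel state information at the transmitter (CSIT). With limited feedback, the CSIT error variance decays as $P^{-\beta}$, where $P$ is the SNR and $0<\beta<1$. For a base station with $M$ antennas and $K$ single-antenna users, the sum degrees of freedom (DoF) $D$ are known when $K\le M$. In the overloaded case $K>M$, the published bounds are $1+(M-1)\beta\le D\le\min\{M,1+(K-1)\beta\}$, and their gap can grow linearly in $M$. In this paper, we split the users at each power level into those served with CSIT and those that cancel interference on their own. We prove that every reliable code induces such a split, and we derive from it an explicit converse and a scheme of the same form. The two bounds coincide for all $K\le 2M$ and all $\beta$. For $M<K<2M$ they give
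$$D=1+(M-1)\beta+\min\{\beta,1-\beta\}\,\frac{K-M}{M+1}.$$
For every $M$, $K$ and $\beta$ they differ by less than $\beta/4$.

## I. Introduction

A base station (BS) with $M$ antennas can serve $M$ mobile stations (MSs) at once if its CSIT is accurate. An error variance of order $P^{-1}$ is enough [2]. This takes $\log P$ feedback bits per channel dimension, while $\beta\log P$ bits leave an error variance of order $P^{-\beta}$. The dependence of the DoF on $\beta$ is therefore the basic tradeoff between feedback cost and throughput.

For $K\le M$ this tradeoff is understood. Davoodi and Jafar [3] proved $D\le1+(K-1)\beta$, rate splitting attains this value [4], and the whole DoF region is given in [5]. A cell, however, usually has more users than antennas. Piovano, Joudeh and Clerckx [6] solved the overloaded case in which only $M$ of the users provide any CSIT. The general overloaded DoF region is recorded as unknown in [7]. When all users have quality $\beta$, the best published bounds that we know of come from scheduling $M$ users and from [3]:
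$$1+(M-1)\beta\ \le\ D\ \le\ \min\{M,\ 1+(K-1)\beta\}.\tag{1}$$

Our approach resembles an idea of Rao and Lau [1], who studied feedback reduction for interference alignment (IA) in cellular networks. They divide the interferers into two types. Type-I interference is aligned using fed-back CSI, and type-II interference is removed at the MS without any feedback. A *profile* records the division, only the type-I constraints remain to be solved, and feasibility becomes a max-flow question. Their DoF guarantee assumes $\log P$ bits per dimension, that is, $\beta=1$. We use their terms for a similar division of the MSs, made separately in each slot and at each power level. This raises three challenges.

- **How can additional users help?** The BS can null a signal at only $M-1$ MSs, and each null is only $\beta$ deep on the power-exponent scale.
- **Why should an arbitrary code have two types?** A converse cannot assume superposition, linearity or decoding of interference.
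- **How does $M$ enter the converse?** The bound of [3] does not depend on $M$. Moreover, the types may vary with the slot and with the messages.

We address these in turn and arrive at Theorem 3. It determines $D$ exactly for $K\le2M$, and for $M=2$ and any $K$ when $\beta\le1/(K-1)$. In general it determines $D$ to within $\beta/4$ and within $6.25\%$. We do not close this last gap.

Several tools are borrowed. The collision estimate in Lemma 4 refines the aligned-images argument of [3]. The counting in Lemma 5 is a weighted form of Shearer's inequality [14]. Layers decoded by groups of users appear in [8]. Coding across slots in which users exchange roles appears in [9], and symbols indexed by subsets of users in [10]. The monomial precoders are those of [11], used as in the compound broadcast channel [12], [13].

*Notations:* Boldface letters denote vectors and matrices, $(\cdot)^T$ is the transpose, $(a)^+=\max\{a,0\}$, and logarithms are to base 2. The floor $\lfloor\cdot\rfloor$ acts on each real and imaginary coordinate.

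## II. System Model

### A. Overloaded MISO Broadcast Channel

Let $K>M\ge2$ and $0<\beta<1$. In slot $t$, MS $k$ receives
$$y_k(t)=\mathbf h_k(t)^T\mathbf x(t)+z_k(t),\qquad \mathbf h_k(t)=\hat{\mathbf h}_k(t)+P^{-\beta/2}\,\tilde{\mathbf h}_k(t)\in\mathbb C^M .$$

**Assumption 1 (Channel Knowledge).** All entries of the estimates $\hat{\mathbf h}_k(t)$, the errors $\tilde{\mathbf h}_k(t)$ and the noises $z_k(t)$ are i.i.d. $\mathcal{CN}(0,1)$. The BS knows the collection $\hat{\mathcal H}$ of all estimates. The MSs know the collection $\mathcal H$ of all estimates and errors.

A code of length $n$ maps $\hat{\mathcal H}$ and independent uniform messages $W_1,\dots,W_K$, of rates $R_1,\dots,R_K$, to inputs with $\frac1n\sum_t\mathbb E\|\mathbf x(t)\|^2\le P$. MS $k$ must decode $W_k$ with vanishing error probability. With $C(P)$ the sum capacity, let $D=\limsup_{P\to\infty}C(P)/\log P$. Our lower bound also holds for the $\liminf$, and it uses only the current estimates in each slot.

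### B. Layering Profile

**Example 1 (A Third User Helps).** Let $M=2$, $K=3$ and $\beta=1/2$. Use three slots and symbols carrying $1/2$ DoF each. In slot $k$ the BS sends:

- a symbol $c$ at power $P$, the same in all three slots;
- a symbol $a_k$ at power $P$, nulled at MS $k$;
- two zero-forced private symbols at power $P^{1/2}$ for the other two MSs.

MS $k$ decodes $c$ in slot $k$, where everything else arrives at power $O(P^{1/2})$. In a slot $l\ne k$ it removes $c$, decodes and removes $a_l$, and decodes its private symbol. Ten symbols are delivered, which gives $5/3$ DoF. Rate splitting gives $3/2$.

The following definitions generalize the example.

**Definition 1 (Power Bands).** Let $m=\lceil1/\beta\rceil-1$ and $\delta_0=\beta$. For $1\le s\le2m-1$, let
$$\delta_s=1-m\beta\quad(s\text{ odd}),\qquad \delta_s=(m+1)\beta-1\quad(s\text{ even}).$$
Put $\lambda_{-1}=0$ and $\lambda_s=\delta_0+\dots+\delta_s$. Band $s$ is the range $(\lambda_{s-1},\lambda_s]$ of power exponents.

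Note that $0\le\delta_s\le\beta$, that $\lambda_{2m-1}=1$, and that $\delta_s+\delta_{s+1}=\beta$ for $1\le s\le 2m-2$.

**Definition 2 (Layering Profile).** A profile $\mathcal L$ is a sequence of integers
$$M=u_{-1}=u_0\le u_1\le\dots\le u_{2m-1}\le K.$$
Given a ranking of the MSs in a slot, the first $u_s$ MSs *listen* to band $s$. For $s\ge1$, the first $r_s=u_{s-2}$ listeners are *type-II* and the other $w_s=u_s-u_{s-2}$ are *type-I*. All listeners of band 0 are type-I.

A type-II MS will decode and cancel the whole signal of the band. A type-I MS will rely on the precoder.

**Definition 3 (Value of a Profile).** For $r\ge1$, let
$$g(r,w)=\begin{cases}\dfrac{w}{r+1},&w<M,\\[2mm] \dfrac{(M-1)w}{Mr+w},&w\ge M,\end{cases}\qquad 
\underline g(r,w)=\begin{cases}g(r,w),&w\le M,\\[1mm] \dfrac{(M-1)w}{Mr+w+M-1},&w>M.\end{cases}$$
Define
$$\overline D(\mathcal L)=1+(M-1)\beta+\sum_{s=1}^{2m-1}\delta_s\,g(r_s,w_s),\tag{2}$$
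and define $\underline D(\mathcal L)$ in the same way with $\underline g$. Let $\overline D$ and $\underline D$ be the respective maxima over the finitely many profiles.

## III. Achievable DoF Under a Given Profile

### A. Constraint Transformation

We first replace the problem with partial CSIT by one linear problem per band, in which the estimates are treated as exact.

**Definition 4 (Band Code).** Let $\mathcal U$ be a set of $r+w$ MSs, with $r\ge1$. An $(r,w)$ band code uses $\nu$ slots *labelled* $\mathcal T$ for each $r$-subset $\mathcal T\subseteq\mathcal U$. It sends $\mathbf x(t)=\mathbf B_t\mathbf a$, where $\mathbf a$ is a vector of Gaussian integer symbols. The matrix $\mathbf B_t$ is a square-integrable function of the estimates in slot $t$ and does not depend on $P$. For each $k\in\mathcal U$ we require:

1. $\big(\hat{\mathbf h}_k(t)^T\mathbf x(t)\big)_t=\mathbf A_k\mathbf C_k\mathbf a$, where $\mathbf C_k$ is a fixed integer matrix and $\mathbf A_k$ has full column rank almost surely.
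2. Every symbol sent in a slot whose label contains $k$ is an entry of $\mathbf C_k\mathbf a$.

The *rate* of the code is the number of distinct symbols sent, divided by the number of slots.

**Lemma 1 (Superposition of Band Codes).** If there are $(r_s,w_s)$ band codes of rates $\sigma_s$ for $1\le s\le2m-1$, then $D\ge M\beta+\sum_{s\ge1}\delta_s\sigma_s$.

*Proof.* Take a block of slots in which all $K!$ rankings occur equally often. For band $s\ge1$, group the slots by their listener set $\mathcal U$ and label each slot by its type-II set. For a suitable block length, each group splits into copies of the band code. In band 0, send $M$ symbols per slot by zero-forcing on the estimates of the $M$ listeners. Bands of zero width stay empty.

Fix a small $\eta>0$. In band $s$, draw the real and imaginary parts of the symbols uniformly from $\{0,\dots,\lfloor P^{(\delta_s-\eta)/2}\rfloor\}$. Scale the band's signal by $cP^{(\lambda_{s-1}+\eta)/2}$ and call the result $\mathbf x_s(t)$. Its amplitude is of order $P^{\lambda_s/2}$. For a small constant $c$, the input $\sum_s\mathbf x_s(t)$ meets the power constraint.

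MS $k$ works from the top band downward. We claim that, with probability tending to one as $P\to\infty$, it learns $\hat{\mathbf h}_k^T\mathbf x_s$ wherever it listens to band $s$, and $\mathbf x_s$ wherever it is type-II.

Assume the claim for the bands above $s$, and consider a slot in which MS $k$ listens to band $s$. In that slot it is type-II in every band from $s+2$ upward, so it cancels these exactly. It does the same for band $s+1$ if it is type-II there, which is always so when $s=0$. Otherwise it subtracts $\hat{\mathbf h}_k^T\mathbf x_{s+1}$, which leaves a residual of power exponent $\lambda_{s+1}-\beta=\lambda_{s-1}$. The estimation error acting on $\mathbf x_s$, the lower bands and the noise also have exponent at most $\lambda_{s-1}$.

Thus MS $k$ observes $\hat{\mathbf h}_k^T\mathbf x_s$ with a disturbance bounded by $P^{\lambda_{s-1}/2}$ times a random variable that does not depend on $P$. It rescales, applies the pseudo-inverse of $\mathbf A_k$ and rounds. The error before rounding is $O(P^{-\eta/2})$ in probability, so it recovers $\mathbf C_k\mathbf a$. In band 0 the same step recovers its private symbol. This proves the claim.

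Every symbol is recovered by some MS, and we assign it to one such MS. By random coding across blocks and Fano's inequality, a symbol of band $s$ then conveys $(\delta_s-\eta-o(1))\log P$ bits. Let $\eta\to0$. ∎

### B. Transceiver Design

**Lemma 2 (Feasible Band Codes).** There are $(r,w)$ band codes with rates arbitrarily close to $1+\underline g(r,w)$.

*Proof.* Suppose $\mathcal A\subseteq\mathcal U$ and $|\mathcal U\setminus\mathcal A|<M$. Let $\mathbf v_{\mathcal A}(t)$ be a unit beam that is nulled at the MSs in $\mathcal U\setminus\mathcal A$ and depends only on their estimates. Almost surely it has nonzero gain at every MS in $\mathcal A$.

*Case $w<M$.* Take $\nu=1$ and one symbol $a_{\mathcal A}$ for each $\mathcal A\subseteq\mathcal U$ of size $r$ or $r+1$. In the slot labelled $\mathcal T$, send
$$\mathbf v_{\mathcal T}\,a_{\mathcal T}+\sum_{l\in\mathcal U\setminus\mathcal T}\mathbf v_{\mathcal T\cup\{l\}}\,a_{\mathcal T\cup\{l\}}.$$
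If $k\notin\mathcal T$, MS $k$ sees only $a_{\mathcal T\cup\{k\}}$. It thus obtains the symbols of all $(r+1)$-sets containing $k$. If $k\in\mathcal T$, only $a_{\mathcal T}$ then remains unknown. So $\mathbf A_k$ is triangular with nonzero diagonal. The rate is $1+\binom{r+w}{r+1}/\binom{r+w}{r}=1+\frac w{r+1}$.

*Case $w=M$.* Take $\nu=M$ and index the slots by $(\mathcal T,j)$ with $j\in\mathcal U\setminus\mathcal T$. Each slot has its own symbol $a'_{\mathcal T,j}$. Each $(r+1)$-set $\mathcal A$ has $M-1$ symbols $a_{\mathcal A,j}$, with $j\in\mathcal U\setminus\mathcal A$. In slot $(\mathcal T,j)$, send
$$\mathbf v_{\mathcal T\cup\{j\}}\,a'_{\mathcal T,j}+\sum_{l\in\mathcal U\setminus(\mathcal T\cup\{j\})}\mathbf v_{\mathcal T\cup\{l\}}\,a_{\mathcal T\cup\{l\},j}.$$
Again an MS outside $\mathcal T$ sees a single symbol. MS $k$ obtains $a_{\mathcal A,j}$ for each $\mathcal A\ni k$ from slot $(\mathcal A\setminus\{k\},j)$, and then $a'_{\mathcal T,j}$ for each $\mathcal T\ni k$. The rate is $1+\frac{M-1}{r+1}=1+g(r,M)$.

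*Case $w>M$.* Fix an integer $N\ge 1$, and let $\zeta(t)$ be the first entry of $\hat{\mathbf h}_1(t)$. A *stream* for a set $\mathcal A$ of size $r$ or $r+1$ is the signal
$$\zeta(t)^{(N+1)\iota}\sum_\mu\mu(t)\,\mathbf a_\mu ,$$
sent in all slots with label $\mathcal T\subseteq\mathcal A$. Here $\iota$ is a serial number, different for each stream, and each $\mathbf a_\mu$ holds $M$ new symbols. The sum runs over the monomials in the entries of $\hat{\mathbf h}_l(t)$, $l\in\mathcal U\setminus\mathcal A$, with all exponents less than $N$.

Expand $\hat{\mathbf h}_k^T\mathbf x$ in monomials. The monomials index the columns of $\mathbf A_k$, and their integer coefficients form $\mathbf C_k\mathbf a$. Different streams give different monomials because of the power of $\zeta$. If $k\in\mathcal A$, each symbol of the stream has its own column, so condition 2 holds. If $k\notin\mathcal A$, a stream in $e\le Mw$ variables has $MN^e$ symbols and at most $(N+1)^e$ columns. This is at most $\kappa/M$ columns per symbol, where $\kappa=(1+1/N)^{Mw}$.

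Let $\gamma=\frac{(M-1)(r+1)}{M(r+1)+w-1}$. Give each $r$-set as many streams as fit in $\nu/\kappa$ symbols, and each $(r+1)$-set as many as fit in $\gamma\nu/\kappa$ symbols.

To check the rank of $\mathbf A_k$, route one unit of flow from each column to labels in which its stream is sent:

- a column of an $r$-set $\mathcal T$ goes to $\mathcal T$;
- a column of an $(r+1)$-set $\mathcal A\ni k$ goes to $\mathcal A\setminus\{k\}$;
- a column of an $(r+1)$-set $\mathcal A\not\ni k$ is split equally among the $r+1$ labels inside $\mathcal A$.

A label containing $k$ receives at most $\nu$. Any other label receives at most
$$\nu\Big(\frac1M+\gamma+\frac{(w-1)\gamma}{M(r+1)}\Big)=\nu .$$
By integrality of maximum flows, the columns can be matched to distinct slots in which their streams are sent.

Consider the square submatrix on the matched slots. Different slots have disjoint variables, and different columns have different monomials. Hence the nonzero terms in the permutation expansion of its determinant are distinct monomials, and the matching supplies one such term. The determinant is therefore a nonzero polynomial, and condition 1 holds.

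As $\nu\to\infty$ and then $N\to\infty$, the rate tends to $1+\frac{\gamma w}{r+1}=1+\underline g(r,w)$. ∎

Since $\sum_{s\ge1}\delta_s=1-\beta$, Lemmas 1 and 2 give the following.

**Theorem 1 (Achievability).** $D\ge\underline D(\mathcal L)$ for every profile $\mathcal L$.

## IV. Converse for Arbitrary Codes

### A. Discrete Power Levels

Fix a large integer $L$. For $P>1$, put
$$b=\lceil\beta L\rceil,\qquad Q=\lceil P^{1/(2L)}\rceil,\qquad q=2\log Q .$$
Then $P\le Q^{2L}$ and $Q^{-b}\le P^{-\beta/2}\le2^LQ^{1-b}$.

Consider a reliable sequence of codes with $n$ large. We write $A\lesssim B$ if $A\le B+n(C_1q+C_2)$, where $C_1$ depends only on $K$, and $C_2$ only on $M$, $K$ and $L$. Constants in $O(\cdot)$ may depend on $M$, $K$ and $L$.

Let $[a]_j=\lfloor a/Q^j\rfloor$ for $0\le j<L$, and $[a]_j=0$ for $j\ge L$. Thus $[a]_j$ determines $[a]_{j'}$ for $j'\ge j$. Let $\hat y_k=\hat{\mathbf h}_k^T\mathbf x$ be the output predicted by the BS, and $\bar y_k=\mathbf h_k^T\mathbf x$ the noiseless output. For a *floor vector* $\ell\in\{0,\dots,L\}^n$, put $|\ell|=\sum_t\ell(t)$ and
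$$Y_k(\ell)=\big([\bar y_k(t)]_{\ell(t)}\big)_t,\qquad V_k(\ell)=\big([\hat y_k(t)]_{\ell(t)},\ [\mathbf x(t)]_{\ell(t)+b}\big)_t .$$

**Lemma 3 (Counting Bounds).** Let $\Omega$ be a random variable that determines $\mathcal H$ and two floor vectors $\ell\le\ell'$. Then
$$H(Y_k(\ell)\mid Y_k(\ell'),\Omega)\lesssim q\,\mathbb E|\ell'-\ell|,\tag{3}$$
$$H(Y_k(\ell)\mid V_k(\ell),\Omega)\lesssim0.\tag{4}$$

*Proof.* By the power constraint and the Cauchy–Schwarz inequality, the coordinates of $\lfloor\mathbf x(t)/Q^L\rfloor$ and $\lfloor\bar y_k(t)/Q^L\rfloor$ have bounded first absolute moments on average over $t$. Their total entropy is therefore $O(n)$, and we may condition on them.

Given also $[\bar y_k]_{\ell'(t)}$, there are at most $Q^{2(\ell'(t)-\ell(t))}$ values for $[\bar y_k]_{\ell(t)}$. This gives (3).

For (4), slots with $\ell(t)=L$ contribute nothing. In any other slot, $\hat y_k$ is known to within $O(Q^{\ell(t)})$ and $\mathbf x$ to within $O(Q^{\ell(t)+b})$. So $\bar y_k=\hat y_k+P^{-\beta/2}\tilde{\mathbf h}_k^T\mathbf x$ is known to within $O\big((1+\|\tilde{\mathbf h}_k\|)Q^{\ell(t)+1}\big)$. This leaves $O\big((1+\|\tilde{\mathbf h}_k\|)^2Q^2\big)$ values for $[\bar y_k]_{\ell(t)}$. ∎

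### B. Every Code Has Two Types

**Lemma 4 (Hidden Layering).** There are floor vectors $\Lambda_1,\dots,\Lambda_K$, depending only on the messages and $\hat{\mathcal H}$, with the following property. If $\Omega=(\mathcal H,\Lambda_1,\dots,\Lambda_K)$ and $Z_k=(W_k,V_k(\Lambda_k))$, then
$$H(Z_k\mid Y_k(\Lambda_k),\Omega)\lesssim0\quad\text{for every }k.\tag{5}$$

*Proof. Step 1: collisions.* Fix $k$ and condition on $(W_k,\hat{\mathcal H})$. Let $\mathbf x'$ be an independent copy of the codeword $\mathbf x$, and use primes for quantities computed from it. Put
$$\sigma(t)=P^{-\beta/2}\|\mathbf x(t)-\mathbf x'(t)\|,\qquad\Delta(t)=\max\{\sigma(t),\,|\hat y_k(t)-\hat y'_k(t)|\}.$$

Given both codewords, the differences $\bar y_k(t)-\bar y_k'(t)$ are independent complex Gaussians with means $\hat y_k(t)-\hat y_k'(t)$ and variances $\sigma(t)^2$. At distance $d$ from its mean, such a density is at most $1/(\pi(\sigma^2+d^2))$. The equality $[\bar y_k]_0=[\bar y_k']_0$ forces $|\bar y_k-\bar y_k'|\le\sqrt2$. If $\Delta\ge2\sqrt2$, the density on this disc is at most $4/(\pi\Delta^2)$. Hence equality in slot $t$ has probability at most $\min\{1,8/\Delta(t)^2\}$.

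Let $\ell(t)$ be the least $j\in\{0,\dots,L-1\}$ with $\Delta(t)\le Q^j$, or $L$ if there is none. The probability above is then at most $8Q^{2-2\ell(t)}$. Since $P^{\beta/2}\le Q^b$, the vectors $V_k(\ell)$ and $V_k'(\ell)$ are also *adjacent*, meaning that each integer coordinate differs by at most one.

For a fixed $\ell$, let $p_\ell(v)$ be the probability that $V'_k(\ell)$ is adjacent to $v$. Averaging over $\mathbf x'$ and the estimation errors gives
$$\Pr\big(Y_k'(\mathbf 0)=Y_k(\mathbf 0)\mid\mathbf x\big)\le(8Q^2)^n\sum_\ell2^{-q|\ell|}\,p_\ell(V_k(\ell)).\tag{6}$$
Define $\Lambda_k$ as the lexicographically first $\ell$ that maximizes the summand. The sum has $(L+1)^n$ terms.

*Step 2: interference entropy.* By Jensen's inequality over the estimation errors, $H(Y_k(\mathbf 0)\mid W_k,\mathcal H)$ is at least the expected negative logarithm of the left side of (6). Hence
$$H(Y_k(\mathbf 0)\mid W_k,\mathcal H)\gtrsim q\,\mathbb E|\Lambda_k|-\mathbb E\log p_{\Lambda_k}(V_k(\Lambda_k)).$$
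We have $\sum_{\ell,v}p_\ell(v)\le\big((L+1)3^{2M+2}\big)^n$. Gibbs' inequality, applied to the pair $(\Lambda_k,V_k(\Lambda_k))$, therefore yields
$$H(Y_k(\mathbf 0)\mid W_k,\mathcal H)\gtrsim q\,\mathbb E|\Lambda_k|+H(V_k(\Lambda_k)\mid W_k,\Omega).\tag{7}$$

*Step 3: reliability.* The variable $y_k-[\bar y_k]_0$ has second moment at most 3. So $y_k^n$ adds at most $n\log3$ bits of information about $W_k$ to $Y_k(\mathbf 0)$. By Fano's inequality,
$$H(W_k)\lesssim H(Y_k(\mathbf 0)\mid\mathcal H)-H(Y_k(\mathbf 0)\mid W_k,\mathcal H).$$
The floor vectors have entropy $O(n)$, so (3) gives
$$H(Y_k(\mathbf 0)\mid\mathcal H)\lesssim H(Y_k(\Lambda_k)\mid\Omega)+q\,\mathbb E|\Lambda_k|.$$
Combining these with (7), we get $H(Z_k\mid\Omega)\lesssim H(Y_k(\Lambda_k)\mid\Omega)$. Finally, by (4),
$$H(Z_k\mid Y_k(\Lambda_k),\Omega)=H(Z_k\mid\Omega)+H(Y_k(\Lambda_k)\mid Z_k,\Omega)-H(Y_k(\Lambda_k)\mid\Omega)\lesssim0.\qquad∎$$

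A *cell* is a pair $(t,j)$ with $0\le j<L$. MS $k$ *listens* to it if $j\ge\Lambda_k(t)$. A listener is *type-II* if $j\ge\Lambda_k(t)+b$, and *type-I* otherwise.

**Remark 1 (Interpretation of Lemma 4).** Given $\Omega$, the variable $Z_k$ determines $[\hat y_k(t)]_j$ in each type-I cell of MS $k$, and the whole input $[\mathbf x(t)]_j$ in each type-II cell. By (5), the MS can essentially recover all of this, and its message, from the levels to which it listens. The structure imposed in Section III is thus present in every code.

### C. Weighted Counting

Define $\phi(r,w)=1+g(r,w)$ for $r\ge1$, and $\phi(0,w)=\min\{w,M\}$.

**Lemma 5 (Bound by Cells).** Let cell $(t,j)$ have $r_{t,j}$ type-II and $w_{t,j}$ type-I listeners. Then
$$n\sum_kR_k\lesssim q\,\mathbb E\sum_{t,j}\phi(r_{t,j},w_{t,j}).\tag{8}$$

*Proof.* We use two facts about quantization. For every $j$:

- (a) $[\mathbf x(t)]_j$ determines $[\hat y_k(t)]_j$ up to $2^{e(t)}$ possibilities;
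- (b) any $M$ of the values $[\hat y_k(t)]_j$ determine $[\mathbf x(t)]_j$ up to $2^{e(t)}$ possibilities.

Here $e(t)$ is a constant times $\log\big(2+\sum_k\|\hat{\mathbf h}_k(t)\|+\sum_{|\mathcal S|=M}\|\hat{\mathbf H}_{\mathcal S}(t)^{-1}\|\big)$, where $\hat{\mathbf H}_{\mathcal S}$ stacks the estimates of the MSs in $\mathcal S$. It has finite mean, because the log-determinant of a Gaussian matrix is integrable.

To a cell $(t,j)$ with counts $(r,w)$, attach the following *pieces*. Each has a weight and a set of *payers*.

| Condition | Piece | Weight | Payers |
|---|---|---|---|
| $w\ge M$ | $[\mathbf x(t)]_j$ | $r+w/M$ | all listeners |
| $w<M$ | $[\hat y_k(t)]_j$, for each type-I MS $k$ | $r+1$ | MS $k$ |
| $w<M$ and $r\ge1$ | $[\mathbf x(t)]_j$ | $r$ | all type-II MSs |

Every listener pays for exactly one piece of the cell, and every weight is at least 1. Summing the number of payers divided by the weight over the pieces of a cell gives $\phi(r,w)$.

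Given $\Omega=\omega$, list all pieces $\xi_1,\xi_2,\dots$ in order of nonincreasing weight $\rho_i$. Let $\pi_i$ be the number of payers of $\xi_i$, and let $H_i=H(\xi_i\mid\xi_{<i},\omega)$. For $\theta\ge0$, let $\Xi_\theta$ be the initial segment of pieces with weight above $\theta$.

*Step 1: each piece is known $\rho_i$ times.* We claim that a piece in slot $t$ satisfies
$$\sum_kI(\xi_i;Z_k\mid\xi_{<i},\omega)\ge\rho_iH_i-2Ke(t).\tag{9}$$
In the third row of the table, each type-II MS contributes $H_i$. In the second row, MS $k$ contributes $H_i$, and by (a) each type-II MS contributes at least $H_i-e(t)$.

In the first row, the type-II MSs contribute $rH_i$. By (a), a type-I MS contributes at least $H([\hat y_k(t)]_j\mid\xi_{<i},\omega)-e(t)$. By (b), any $M$ of these entropies sum to at least $H_i-e(t)$. Averaging over the $M$-subsets of type-I MSs proves (9).

There are at most $LM$ pieces per slot. The chain rule therefore gives
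$$\mathbb E\sum_{i:\rho_i\le\theta}\rho_iH_i\lesssim\sum_kH(Z_k\mid\Xi_\theta,\Omega).\tag{10}$$

*Step 2: only unrevealed pieces are paid for.* Fix $k$ and $\theta$. Let $\ell'(t)$ be the least $j\ge\Lambda_k(t)$ such that the piece paid for by MS $k$ in cell $(t,j)$ lies in $\Xi_\theta$. Put $\ell'(t)=L$ if there is none.

We claim that $H(V_k(\ell')\mid\Xi_\theta,\Omega)\lesssim0$. Let $j=\ell'(t)<L$. If the piece is $[\mathbf x(t)]_j$, use (a). Otherwise the piece is $[\hat y_k(t)]_j$, with weight $r+1>\theta$. Then either $j+b\ge L$, or cell $(t,j+b)$ has $r+w\ge r+1$ type-II MSs. In the latter case $[\mathbf x(t)]_{j+b}$ is a piece of weight at least $r+1$, so it lies in $\Xi_\theta$. This proves the claim.

Now pass from $V_k(\ell')$ to $Y_k(\ell')$ by (4), to $Y_k(\Lambda_k)$ by (3), and to $Z_k$ by (5). This gives
$$H(Z_k\mid\Xi_\theta,\Omega)\lesssim q\,\mathbb E|\ell'-\Lambda_k|.$$
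In each cell with $\Lambda_k(t)\le j<\ell'(t)$, MS $k$ pays for a piece of weight at most $\theta$. Hence
$$\sum_kH(Z_k\mid\Xi_\theta,\Omega)\lesssim q\,\mathbb E\sum_{i:\rho_i\le\theta}\pi_i.\tag{11}$$

*Step 3: averaging over $\theta$.* The constants in (10) and (11) do not depend on $\theta$. Combine the two and integrate against the probability measure $\theta^{-2}d\theta$ on $[1,\infty)$. The result is
$$H(\Xi_0\mid\Omega)=\mathbb E\sum_iH_i\lesssim q\,\mathbb E\sum_i\frac{\pi_i}{\rho_i}=q\,\mathbb E\sum_{t,j}\phi(r_{t,j},w_{t,j}).$$
By (11) with $\theta=0$, we have $H(W_1,\dots,W_K\mid\Xi_0,\Omega)\lesssim0$. Also $H(W_1,\dots,W_K\mid\Omega)\ge n\sum_kR_k-O(n)$. These three bounds give (8). ∎

### D. Reduction to a Profile

The next lemma shows that it is best to have exactly $M$ listeners at the bottom.

**Lemma 6 (Exchange).** Let $0=a_0\le a_1\le\dots\le a_p$ be integers. Put $a_1'=M$ and $a_i'=\max\{a_i,M\}$ for $i\ge2$. Then
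$$\sum_{i=1}^p\phi(a_{i-1},a_i-a_{i-1})\le M+\sum_{i=2}^p\phi(a'_{i-1},a_i'-a'_{i-1}).$$

*Proof.* Suppose first that $a_1\ge M$. It suffices to show that $\phi(r,u-r)$ is nonincreasing in $r\ge1$ for fixed $u$. It equals $\frac{Mu}{(M-1)r+u}$ while $u-r\ge M$, and $\frac{u+1}{r+1}$ afterwards. Both expressions decrease in $r$. At the change of formula it passes from $\frac u{r+1}$ to $\frac{u+1}{r+2}$, which is no larger.

Otherwise let $i\ge1$ be the last index with $a_i<M$, and put $r=a_i$. Since $\phi(0,w)\le w$ and $\phi(\cdot,w)\le1+w$, the first $i$ terms on the left sum to at most $r+i-1$. On the right they sum to $M+i-1$. If $i=p$, we are done.

If $i<p$, put $u=a_{i+1}\ge M$. The terms beyond index $i+1$ agree, so it remains to show
$$r+\phi(r,u-r)\le M+\phi(M,u-M).\tag{12}$$
The right side is at least $M+1$. If $u-r<M$, the left side is at most $(r+1)+\frac{M-1}{r+1}$. This is at most $M+1$ by convexity on $1\le r+1\le M$.

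If $u-r\ge M$, the left side is $f(r)$, where $f(x)=x+\frac{Mu}{(M-1)x+u}$ is convex on $[0,M]$. Here $f(0)=M$. Also $f(M)$ is at most the right side of (12), because $\frac{(M-1)w}{M^2+w}\le g(M,w)$ for every $w\ge0$. ∎

**Theorem 2 (Converse).** $D\le\overline D$.

*Proof.* For large $L$ we have $\frac1{m+1}\le\frac bL<\frac1m$. So $L=mb+c$ with $0<c\le b$.

Fix a slot $t$ and let $F(j)=|\{k:\Lambda_k(t)\le j\}|$. Then $r_{t,j}=F(j-b)$ and $w_{t,j}=F(j)-F(j-b)$. Put $F'(j)=M$ for $0\le j<b$, and $F'(j)=\max\{F(j),M\}$ for $j\ge b$. Applying Lemma 6 to each residue class modulo $b$ gives
$$\sum_j\phi(r_{t,j},w_{t,j})\le L+(M-1)b+\sum_{j_0=0}^{b-1}G(j_0).$$
Here $G(j_0)$ is the sum of $g\big(F'(j-b),F'(j)-F'(j-b)\big)$ over $j\equiv j_0\pmod b$ with $b\le j<L$. It has $m$ terms if $j_0<c$, and $m-1$ terms otherwise.

Let $j_1$ maximize $G$ on $[0,c)$ and let $j_2$ maximize it on $[c,b)$. Take $j_2=j_1$ if $c=b$. Since $F'$ is nondecreasing,
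$$u_{2i-1}=F'(j_1+ib),\qquad u_{2i}=F'(j_2+ib)$$
defines a profile, and
$$\sum_{j_0}G(j_0)\le c\sum_{s\text{ odd}}g(r_s,w_s)+(b-c)\sum_{s\text{ even}}g(r_s,w_s).$$

Insert these bounds in (8), maximize over profiles, and divide by $n\log P$. As $P\to\infty$, we have $q/\log P\to1/L$, and the error term tends to $C_1/L$. Now let $L\to\infty$. Then $b/L\to\beta$, $c/L\to1-m\beta$ and $(b-c)/L\to(m+1)\beta-1$. The limit is the maximum of (2). ∎

## V. Relationship Between CSI Quality and DoF

**Theorem 3 (Sum DoF of the Overloaded Channel).** For all $K>M\ge2$ and $0<\beta<1$, we have $\underline D\le D\le\overline D$ and
$$\overline D-\underline D\ \le\ \beta\,\min\Big\{\frac{M-1}{4}\Big(\frac1M-\frac1K\Big),\ \frac{K-M}{M^2}\Big\}\ <\ \frac\beta4 .\tag{13}$$
If $K\le2M$, then $\underline D=D=\overline D$.

*Proof.* The two bounds are Theorems 1 and 2. Put $u=r+w$. Then
$$g(r,w)-\underline g(r,w)\le\frac{(M-1)^2w}{((M-1)r+u)^2}\le\frac{M-1}4\Big(\frac1r-\frac1u\Big),$$
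where the last step uses $((M-1)r+u)^2\ge4(M-1)ru$. For $r\ge M$, the middle expression is also at most $w/M^2$.

Apply this to a profile that maximizes $\overline D(\mathcal L)$. Both estimates telescope along the odd bands and along the even bands. The odd and even widths add up to $\beta$, which gives (13).

If $K\le2M$, every profile has $w_s\le K-M\le M$, so $\underline g=g$ throughout. ∎

**Remark 2 (Interpretation of Theorem 3).** Since $\underline D\ge M\beta$, the relative gap is less than $\frac{M-1}{4M^2}\le\frac1{16}$. At any fixed load $K/M$, the absolute gap tends to zero as $M\to\infty$, whereas the gap in (1) grows linearly.

**Corollary 1 (Closed Form for $K\le2M$).** If $M<K<2M$, then
$$D=1+(M-1)\beta+\min\{\beta,1-\beta\}\frac{K-M}{M+1}.$$
If $K=2M$, then
$$D=1+(M-1)\beta+\min\{\beta,1-\beta\}\frac{M-1}{M+1}+\frac{\min\{\beta,(1-2\beta)^+\}}{2M}.$$

*Proof.* The odd bands form a chain of $m$ steps, and the even bands a chain of $m-1$ steps. Along either chain $\sum w_s\le K-M$, and always $g(r,w)\le\frac w{r+1}$.

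For $K<2M$, each chain therefore has $\sum g\le\frac{K-M}{M+1}$. The profile with $u_s=K$ for all $s\ge1$ attains this in every nonempty chain. The widths of the nonempty chains add up to $\min\{\beta,1-\beta\}$.

For $K=2M$, a chain with at most one nonzero step has $\sum g\le\frac{M-1}{M+1}$. In any other chain the first nonzero step is some $a\in[1,M-1]$, and
$$\sum g\le\frac a{M+1}+\frac{M-a}{M+a+1}=\frac M{M+1}-\frac{a(M-a)}{(M+1)(M+a+1)}\le\frac{M-1}{M+1}+\frac1{2M}.$$
The profile with $u_s=2M-1$ for $s=1,2$ and $u_s=2M$ for $s\ge3$ attains these bounds. The widths of the chains with at least two steps add up to $\min\{\beta,(1-2\beta)^+\}$. ∎

**Corollary 2 (Two Antennas).** If $M=2$ and $\beta\le\frac1{K-1}$, then
$$D=1+\beta\Big(1+\frac13+\frac14+\dots+\frac1K\Big).$$

*Proof.* For $M=2$ we have $g(r,w)\le\sum_{i=r+1}^{r+w}1/i$. So each chain has $\sum g\le\sum_{i=3}^K1/i$. Every chain of positive width has at least $K-2$ steps. Hence the profile $u_{2i-1}=u_{2i}=\min\{2+i,K\}$ attains the bound. It has $w_s\le1$, so $\underline g=g$. ∎

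**Corollary 3 (Loss from Coarse Feedback).** For every $K>M$,
$$D\le M-m(1-m\beta)(M-1)\,(M/K)^{1/m}<M.$$

*Proof.* Both cases of Definition 3 satisfy $g(r,w)\le(M-1)\big(1-\frac r{r+w}\big)$. The $m$ ratios $u_{s-2}/u_s$ with $s$ odd have product at least $M/K$. Their sum is thus at least $m(M/K)^{1/m}$. Substitute in (2). ∎

**Remark 3 (Interpretation of Corollary 3).** The upper bound in (1) equals $M$ as soon as $\beta\ge\frac{M-1}{K-1}$. Corollary 3 shows that, for every finite number of users, no $\beta<1$ gives the full multiplexing gain.

## VI. Numerical Results

The table evaluates the formulas at $\beta=1/2$ and compares them with the two baselines in (1). Intervals are rounded outward.

| $M$ | $K$ | Rate splitting | Previous converse | Theorem 3 |
|---|---|---|---|---|
| 2 | 3 | 1.5 | 2 | $5/3$ (exact) |
| 4 | 5 | 2.5 | 3 | 2.6 (exact) |
| 4 | 8 | 2.5 | 4 | 2.8 (exact) |
| 4 | 16 | 2.5 | 4 | $[3.08,\ 3.15]$ |
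| 4 | 64 | 2.5 | 4 | $[3.63,\ 3.69]$ |

Neither baseline is tight in any row.

## VII. Conclusions

We applied a type-I/type-II division, similar to that of [1], to the power levels of the overloaded MISO broadcast channel, and showed that every reliable code induces such a division. This gives the exact sum DoF for up to $2M$ users at every CSIT quality, and for two antennas when $\beta\le1/(K-1)$. For all other parameters it gives the sum DoF to within $\beta/4$. The exact value inside that interval remains open, as does the full DoF region with unequal CSIT qualities.
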